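\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Fc}{\mathcal{F}}
\newcommand{\phat}{\hat{p}}
\newcommand{\Phat}{\hat{P}}
\newcommand{\Pbar}{\bar{\mathbf{P}}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Model non-collapse via martingales: Short proofs of the minimax bounds for recursive distribution estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In self-consuming distribution estimation, every batch of data mixes real samples with unlabeled samples from the previous estimate. Kanabar and Gastpar showed that a batch of $n$ samples, each real with probability $\alpha$, is worth about $n\alpha^2$ real samples in the minimax sense, up to an error term that depends on the earlier estimates. Their lower bound combines Assouad's lemma with a bound on the KL divergence between two laws of the whole corpus.

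We give a shorter proof that uses no divergence between distributions. Bayes' rule gives the change in the posterior mean of a hidden sign after one sample, and summing the squares of these changes yields the bound. The proof is self-contained, treats the $\ell_2^2$ and $\ell_1$ losses and all alphabet sizes together, and gives better constants under the same hypothesis and with the same error term. The accompanying upper bound follows from a second sum of squared martingale increments.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{distribution} on $k$ symbols can be learned from $n\geq k$ i.i.d.\ samples with $\ell_2^2$ loss of order $1/n$ and $\ell_1$ loss of order $\sqrt{k/n}$, and neither rate can be improved \cite{kamath,han}. The situation changes when estimates are used to generate data that find their way back into the corpus. The learner cannot tell real samples from synthetic ones, and the law of each batch depends on all the batches before it.

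Kanabar and Gastpar \cite{kg} formulated this as a minimax problem. Batch $i$ has $n_i$ samples, each drawn from the true distribution with probability $\alpha_i$ and from the latest estimate otherwise. Their main result \cite[Theorem 1]{kg} is a lower bound in which the role of $n$ is played by $\sum_i n_i\alpha_i^2$ plus an error term. They complement it with an estimator whose effective sample size is $\sum_i n_i\alpha_i^2$ \cite[Theorem 2]{kg}. In this paper, we derive both results from the orthogonality of martingale increments.

\subsection{Contributions}
Our main contribution is an elementary proof of the lower bound (Theorem~\ref{thm:lower}). We hide a random sign in each pair of symbols and follow its posterior mean as the samples arrive. The previous estimate is a known function of the past, so it enters Bayes' rule only through the normalizing denominator. Bounding that denominator shows that the posterior mean stays near zero, and hence that every estimator must err on the pair.

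The proof needs no auxiliary lemmas. It improves the $\ell_2^2$ bound of \cite{kg} by a factor of $3$ and the $\ell_1$ bound by a factor of $4$. Applied to a single pair, it also gives an $\ell_2^2$ bound with no condition on the sample size and with a deviation threshold independent of $k$ (Corollary~\ref{cor:free}). Finally, we reduce the upper bound (Theorem~\ref{thm:upper}) to one telescoping identity.

\subsection{Related work}
Model collapse in self-consuming loops was documented in \cite{shumailov,alemohammad}. For the mixture model considered here, Bakshi and Chakraborty \cite{bakshi} give an exact recursion for the loss of the empirical distribution of the latest batch. The only earlier proof of the minimax lower bound that we know is the one in \cite{kg}. Its extension to watermarked samples \cite{kg2} reuses the Assouad lemma and the KL estimate of that proof.

Each sample in this model can be viewed as a real sample passed through a channel chosen according to the past. Lower bounds for adaptively chosen channels have been developed in distributed estimation, using mutual information with an Assouad-type bound \cite{acharya} or using Fisher information \cite{barnes,chen}. We do not need these results.

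Several of our ingredients are borrowed. The paired perturbation of the uniform distribution is the construction of Paninski \cite{paninski}, also used in \cite{kg}. Charging the loss to one hidden sign at a time is Assouad's idea \cite{assouad,yu}. The case distinction that produces the error term, and the estimator in the upper bound, are due to Kanabar and Gastpar. Our formula for the posterior increment is a discrete-time form of the classical two-state filter \cite{wonham}, and summing the squared increments of a posterior is a standard device in repeated games with incomplete information \cite{aumann}. What we add is the observation that this device can replace all of the divergence calculations in \cite{kg}.

\subsection{Notation}
We mostly keep the notation of \cite{kg}. The set of distributions on $\{1,\dots,k\}$ is $\Delta_k$, where $k\geq2$. Component $j$ of a vector $p$ is $p[j]$, and $e_j$ is the $j$th standard basis vector. The losses are $\ell_2^2(p,q)=\|p-q\|_2^2$ and $\ell_1(p,q)=\|p-q\|_1$.

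\section{Problem Setup}
Fix batch sizes $n_i\geq1$ and mixing probabilities $\alpha_i\in[0,1]$ for $i\geq0$, with $\alpha_0=1$. The following definitions are those of \cite{kg}.

\begin{defn}[Self-consuming estimation]
Let $p\in\Delta_k$ be the true distribution. Given the earlier batches, batch $i$ consists of $n_i$ independent samples $X_i^{n_i}$ with common law
\begin{equation}\label{eq:model}
\alpha_i p+(1-\alpha_i)\Phat_{i-1}.
\end{equation}
The estimate $\Phat_i=\phat_i(X_0^{n_0},\dots,X_i^{n_i})\in\Delta_k$ is then computed from all samples seen so far. We write $\Pbar_{i,(p)}$ for the joint law of batches $0$ through $i$.
\end{defn}

Since $\alpha_0=1$, the value of $\Phat_{-1}$ does not affect the samples. We take it to be the uniform distribution.

\begin{defn}[Minimax loss]
With $\phat_0,\dots,\phat_{t-1}$ held fixed, the minimax loss at stage $t$ under $\ell$ is
\[
r^{\ell}_{t,k}:=\inf_{\phat_t}\sup_{p\in\Delta_k}E_{\Pbar_{t,(p)}}\big[\ell(\Phat_t,p)\big].
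\]
\end{defn}

\section{Main Results}
Throughout, let
\[
m_t:=\sum_{i=0}^t n_i\alpha_i^2 .
\]
The first theorem is \cite[Theorem 1]{kg}, with $3/512$ in place of $1/512$ and $k/256$ in place of $k/4096$. The error term $h_t$ is defined after the statement.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $\phat_0,\dots,\phat_{t-1}$ be arbitrary estimators. If $m_t+h_t(\frac1{4k})\geq k/4$, then
\[
r^{\ell_2^2}_{t,k}\geq\frac{3/512}{m_t+h_t(\frac1{4k})}
\qquad\text{and}\qquad
r^{\ell_1}_{t,k}\geq\sqrt{\frac{k/256}{m_t+h_t(\frac1{4k})}} .
\]
\end{theorem}

\begin{defn}[Error term \cite{kg}]\label{def:error}
Set $h_t(\epsilon):=\sum_{i=0}^t n_i\alpha_i g_i(\epsilon)$, where $g_0(\epsilon):=0$ and
\[
g_i(\epsilon):=\sup_{p\in\Delta_k}\max_j\ \Pbar_{i-1,(p)}\big\{\Phat_{i-1}[j]<p[j]-\epsilon\big\},\qquad i\geq1 .
\]
\end{defn}

The second theorem is \cite[Theorem 2]{kg}, unchanged.

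\begin{theorem}[Upper bound]\label{thm:upper}
If $n_i\alpha_i\leq m_i$ for all $i\leq t$, then there are estimators $\phat_0,\dots,\phat_t$ such that, for every $p\in\Delta_k$,
\[
E\big[\ell_2^2(\Phat_t,p)\big]\leq\frac{1-1/k}{m_t}
\qquad\text{and}\qquad
E\big[\ell_1(\Phat_t,p)\big]\leq\sqrt{\frac{k-1}{m_t}} .
\]
\end{theorem}

For the $\ell_2^2$ loss, the proof of Theorem~\ref{thm:lower} gives somewhat more. Note that $h_t(\frac18)\leq h_t(\frac1{4k})$.

\begin{corollary}[Lower bound with a fixed threshold]\label{cor:free}
For arbitrary estimators $\phat_0,\dots,\phat_{t-1}$ and every $k\geq2$,
\[
r^{\ell_2^2}_{t,k}\geq\frac{3/512}{m_t+h_t(\frac18)} .
\]
\end{corollary}

Theorem~\ref{thm:lower} and Corollary~\ref{cor:free} are proved in Appendix~\ref{app:lower}, and Theorem~\ref{thm:upper} in Appendix~\ref{app:upper}.

\section{Discussion}

\subsection{Comparison with the earlier proofs}
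The lower bound in \cite{kg} first passes from the loss to total variation distances between mixtures of corpus laws. It then uses convexity to reach pairs of neighboring laws, Pinsker's inequality to reach KL divergences, and the chain rule to separate the batches. The factor $\alpha_i^2$ appears after the logarithms are bounded and the first-order contributions of two symbols are canceled.

Our proof works under one probability measure, and these steps are replaced by the exact identity \eqref{eq:increment} and a sum of squares. The identity says that a sample from batch $i$ moves the posterior mean by an amount proportional to $\alpha_i/Q[y]$, where $Q[y]$ is the predicted probability of the observed symbol $y$. Squaring and averaging over $y$ produces $\alpha_i^2/Q[y]$ directly.

The upper bound in \cite{kg} debiases each batch, computes variances and covariances, and combines estimates inductively through three lemmas. We use the same estimator, and observe that its error multiplied by $m_i$ is a martingale.

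\subsection{The error term}
The expression $\alpha_i^2/Q[y]$ accounts for both parts of the effective sample size. When the previous estimate gives $y$ its fair share of mass, $Q[y]$ is at least of order $1/k$, and the sample counts for at most a constant times $\alpha_i^2$. When the estimate nearly omits $y$, an occurrence of $y$ is probably real. Then $Q[y]$ can be as small as order $\alpha_i/k$, and the sample can count for $\alpha_i$. The second case has probability at most $g_i(\frac1{4k})$.

Corollary~\ref{cor:free} makes the comparison of the two bounds uniform in $k$. Under the hypothesis of Theorem~\ref{thm:upper} and with its estimators, Markov's inequality gives $g_i(\frac18)\leq64/m_{i-1}$. If in addition $\alpha_i m_{i-1}\geq c>0$ for $1\leq i\leq t$, then $h_t(\frac18)\leq64m_t/c$, and so
\[
\frac{3/512}{(1+64/c)\,m_t}\leq r^{\ell_2^2}_{t,k}\leq\frac1{m_t}.
\]
Under the same condition on $\alpha_i$, the ratio obtained in the proof of \cite[Proposition 2]{kg} is of order $k^2$.

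\subsection{The role of data accumulation}
The lower bound uses the fact that $\Phat_{i-1}$ is determined by the earlier samples, so that it carries no further information about $p$. We do not claim the separate data replacement corollary of \cite{kg}, which needs an additional hypothesis. As stated in the arXiv version, it lets the law of the previous estimate depend arbitrarily on $p$. If that estimate equals $p$, the error term vanishes and the $n$ new samples are i.i.d.\ from $p$. The $\ell_2^2$ loss is then at most $1/n$, which is below the asserted $1/(512n\alpha^2)$ when $\alpha^2<1/512$. This issue does not affect the theorems proved here.

\section{Conclusion and Future Work}
Both minimax bounds for self-consuming estimation follow from computing the second moment of a martingale: a posterior mean for the lower bound, and a rescaled estimation error for the upper bound. Our argument does not close the gap between the bounds when the error term dominates. That gap is narrowed by randomized estimators in \cite{kg2}, where it is conjectured that a lower bound sensitive to sample paths could close it. Identity \eqref{eq:increment} holds along every path and may be useful for this question.

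\appendices

\section{Proofs of the minimax lower bounds}\label{app:lower}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Write $g_i=g_i(\frac1{4k})$, and put
\[
\nu:=m_t+h_t\big(\tfrac1{4k}\big)=\sum_{i=0}^t n_i(\alpha_i^2+\alpha_ig_i),
\qquad
\delta:=\frac1{8\sqrt{k\nu}} .
\]
The hypothesis $\nu\geq k/4$ gives $\delta\leq\frac1{4k}$.

We draw the true distribution $P$ at random. Form $\lfloor k/2\rfloor$ disjoint pairs of symbols. Each pair $(a,b)$ gets its own independent uniform sign $V\in\{-1,+1\}$, and
\[
P[a]=\frac1k+\delta V,\qquad P[b]=\frac1k-\delta V .
\]
An unpaired symbol gets mass $1/k$. Thus every component of $P$ is at least $\frac3{4k}$. Probabilities and expectations below are over both $P$ and the samples. It suffices to bound the average loss of an arbitrary estimator $\phat_t$, since its worst-case loss is no smaller.

Fix a pair $(a,b)$ with sign $V$, and list the samples of batches $0$ through $t$ in order as $Y_1,\dots,Y_n$. Let $\Fc_s$ be generated by $Y_1,\dots,Y_s$ and the signs of all the other pairs. Then
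\[
M_s:=E[V\mid\Fc_s]
\]
is a martingale with $M_0=0$.

\emph{Step 1: The effect of one sample.}
Suppose that $Y_s$ belongs to batch $i$. Since $\Fc_{s-1}$ determines $\Phat_{i-1}$, the sampling rule \eqref{eq:model} gives
\begin{equation}\label{eq:predict}
Q[y]:=\Pr\{Y_s=y\mid\Fc_{s-1}\}=\alpha_iE\big[P[y]\,\big|\,\Fc_{s-1}\big]+(1-\alpha_i)\Phat_{i-1}[y].
\end{equation}
With $d:=e_a-e_b$, it also gives
\[
\Pr\{Y_s=y\mid\Fc_{s-1},V\}=Q[y]+\alpha_i\delta\,d[y]\,(V-M_{s-1}).
\]
By Bayes' rule, on the event $\{Y_s=y\}$,
\begin{equation}\label{eq:increment}
M_s-M_{s-1}
=\frac{E\big[(V-M_{s-1})\Pr\{Y_s=y\mid\Fc_{s-1},V\}\,\big|\,\Fc_{s-1}\big]}{Q[y]}
=\frac{\alpha_i\delta\,d[y]}{Q[y]}\var(V\mid\Fc_{s-1}).
\end{equation}
The increment is zero if $\alpha_i=0$, so we need only consider $\alpha_i>0$. The variance in \eqref{eq:increment} is at most $1$. Squaring and averaging over $y$ with weights $Q[y]$, we obtain
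\begin{equation}\label{eq:square}
E\big[(M_s-M_{s-1})^2\big]\leq\delta^2\,E\left[\frac{\alpha_i^2}{Q[a]}+\frac{\alpha_i^2}{Q[b]}\right].
\end{equation}

\emph{Step 2: The effect of all samples.}
Let $y\in\{a,b\}$. By \eqref{eq:predict}, we always have $Q[y]\geq\frac{\alpha_i}{2k}$, and we have $Q[y]\geq\frac1{2k}$ unless $\Phat_{i-1}[y]<\frac1{2k}$. This exceptional event implies $\Phat_{i-1}[y]<P[y]-\frac1{4k}$. By Definition~\ref{def:error}, it has probability at most $g_i$ given any value of $P$ (for $i=0$ it is empty). Hence
\[
E\left[\frac{\alpha_i^2}{Q[y]}\right]\leq2k(\alpha_i^2+\alpha_ig_i).
\]
Martingale increments are orthogonal, so summing \eqref{eq:square} over $s$ gives
\[
E[M_n^2]\leq4k\delta^2\nu=\frac1{16},
\qquad\text{and therefore}\qquad
E|M_n|\leq\frac14 .
\]

\emph{Step 3: The loss.}
Let $y\in\{a,b\}$ again. Given $\Fc_n$, the number $\Phat_t[y]$ is fixed, while $P[y]$ takes each of the values $\frac1k\pm\delta$ with probability at least $(1-|M_n|)/2$. The distances from $\Phat_t[y]$ to these two values add up to at least $2\delta$. Thus
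\[
E\big|\Phat_t[y]-P[y]\big|\geq\delta\,(1-E|M_n|)\geq\frac{3\delta}4,
\]
and the mean squared error at $y$ is at least $(3\delta/4)^2$. This holds for each of the $2\lfloor k/2\rfloor\geq2k/3$ paired symbols, so
\[
E\big[\ell_1(\Phat_t,P)\big]\geq\frac{2k}3\cdot\frac{3\delta}4=\sqrt{\frac{k}{256\,\nu}},
\qquad
E\big[\ell_2^2(\Phat_t,P)\big]\geq\frac{2k}3\cdot\frac{9\delta^2}{16}=\frac3{512\,\nu}.
\]
These are the claimed bounds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:free}]
Take $\nu=m_t+h_t(\frac18)$ and $\delta=1/(8\sqrt{2\nu})$. Since $\nu\geq n_0\geq1$, we have $\delta\leq\frac18$. Use a single pair, with $P[1]=\frac12+\delta V$, $P[2]=\frac12-\delta V$, and no mass elsewhere. A synthetic sample may fall outside the pair, but then $d[y]=0$ and the increment \eqref{eq:increment} vanishes. Only the two symbols of the pair enter the remaining estimates, so Steps 1--3 apply with $k$ replaced by $2$ and $g_i=g_i(\frac18)$.
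\end{IEEEproof}

\section{Proof of the minimax upper bound}\label{app:upper}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Let $R_i$ be the distribution in \eqref{eq:model}, and let $T_i$ be the empirical distribution of batch $i$ alone. Following \cite{kg}, define
\[
\Phat_i:=\Phat_{i-1}+\frac{n_i\alpha_i}{m_i}\,(T_i-\Phat_{i-1}),\qquad 0\leq i\leq t .
\]
The hypothesis $n_i\alpha_i\leq m_i$ makes this a convex combination, so $\Phat_i\in\Delta_k$. Substituting $T_i-\Phat_{i-1}=(T_i-R_i)-\alpha_i(\Phat_{i-1}-p)$ and setting $m_{-1}:=0$, we get
\[
m_i(\Phat_i-p)=m_{i-1}(\Phat_{i-1}-p)+n_i\alpha_i(T_i-R_i).
\]
Given the earlier batches, $T_i-R_i$ has mean zero and expected squared norm $(1-\|R_i\|_2^2)/n_i\leq(1-1/k)/n_i$. Hence $m_i(\Phat_i-p)$ is a martingale, and orthogonality of its increments gives
\[
m_t^2\,E\|\Phat_t-p\|_2^2=\sum_{i=0}^t n_i^2\alpha_i^2\,E\|T_i-R_i\|_2^2\leq\Big(1-\frac1k\Big)m_t .
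\]
This is the $\ell_2^2$ bound. The $\ell_1$ bound follows from the Cauchy--Schwarz inequality, $\big(E\|\Phat_t-p\|_1\big)^2\leq k\,E\|\Phat_t-p\|_2^2$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{kamath}
S.~Kamath, A.~Orlitsky, D.~Pichapati, and A.~T. Suresh, ``On learning distributions from their samples,'' in \emph{Proc. Conference on Learning Theory}, 2015.

\bibitem{han}
Y.~Han, J.~Jiao, and T.~Weissman, ``Minimax estimation of discrete distributions under $\ell_1$ loss,'' \emph{IEEE Transactions on Information Theory}, vol.~61, no.~11, 2015.

\bibitem{kg}
M.~Kanabar and M.~Gastpar, ``Model non-collapse: Minimax bounds for recursive discrete distribution estimation,'' \emph{IEEE Transactions on Information Theory}, Mar. 2026. Statements are cited from arXiv:2501.19273.

\bibitem{shumailov}
I.~Shumailov, Z.~Shumaylov, Y.~Zhao, N.~Papernot, R.~Anderson, and Y.~Gal, ``AI models collapse when trained on recursively generated data,'' \emph{Nature}, vol.~631, pp.~755--759, 2024.

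\bibitem{alemohammad}
S.~Alemohammad \emph{et al.}, ``Self-consuming generative models go MAD,'' in \emph{Proc. International Conference on Learning Representations}, 2024.

\bibitem{bakshi}
S.~Bakshi and S.~Chakraborty, ``From collapse to improvement: Statistical perspectives on the evolutionary dynamics of iterative training on contaminated sources,'' arXiv:2602.10531, 2026.

\bibitem{kg2}
M.~Kanabar and M.~Gastpar, ``Minimax bounds for watermarked and masked recursive discrete distribution estimation,'' arXiv:2608.31091, 2026.

\bibitem{acharya}
J.~Acharya, C.~L. Canonne, Y.~Liu, Z.~Sun, and H.~Tyagi, ``Interactive inference under information constraints,'' arXiv:2007.10976, 2020.

\bibitem{barnes}
L.~P. Barnes, Y.~Han, and A.~\"Ozg\"ur, ``Lower bounds for learning distributions under communication constraints via Fisher information,'' arXiv:1902.02890, 2019.

\bibitem{chen}
W.-N. Chen and A.~\"Ozg\"ur, ``$L_q$ lower bounds on distributed estimation via Fisher information,'' arXiv:2402.01895, 2024.

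\bibitem{paninski}
L.~Paninski, ``A coincidence-based test for uniformity given very sparsely sampled discrete data,'' \emph{IEEE Transactions on Information Theory}, vol.~54, no.~10, pp.~4750--4755, 2008.

\bibitem{assouad}
P.~Assouad, ``Deux remarques sur l'estimation,'' \emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, vol.~296, no.~23, pp.~1021--1024, 1983.

\bibitem{yu}
B.~Yu, ``Assouad, Fano, and Le Cam,'' in \emph{Festschrift for Lucien Le Cam}, pp.~423--435, Springer, 1997.

\bibitem{wonham}
W.~M. Wonham, ``Some applications of stochastic differential equations to optimal nonlinear filtering,'' \emph{SIAM Journal on Control}, vol.~2, no.~3, pp.~347--369, 1964.

\bibitem{aumann}
R.~J. Aumann and M.~Maschler, \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

\end{thebibliography}

\end{document}
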